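# Spectral correlation functions of sums of complex Wishart matrices with arbitrary covariances: exact representation and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenvalues of $H=WW^\dagger$, where $W$ is a complex Gaussian matrix with an arbitrary mean and an arbitrary positive definite covariance among its entries. This includes sums of any number of Wishart matrices with unequal, non-commuting covariances. At finite matrix size $N$ we express every $k$-point correlation function as a contour integral of averaged ratios of characteristic polynomials. Our main result determines the local large-$N$ limits when the covariance is bounded above and below. Along any sequence of regular points of the spectrum, every subsequence has a further subsequence on which the correlation functions converge to $k\times k$ determinants of the sine, Airy or Pearcey kernel. The convergence is locally uniform, and every bulk point is regular. We also obtain the Tracy–Widom law for the largest eigenvalue and the Bessel kernel at the hard edge. This settles, at regular points and for a much larger class of ensembles, the asymptotic problem that Akemann, Checinski and Kieburg left open for the sum of two Wishart matrices.

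## 1 Introduction

The Wishart ensemble is the standard model for the noise in an empirical covariance matrix. If the rows of a matrix $W$ are time series, one is interested in the eigenvalues of $H=WW^\dagger$. When the columns of $W$ are independent complex Gaussian vectors with a common covariance, these eigenvalues form a determinantal process with a known kernel. For general correlations among time series and time steps, the group integrals behind this solution are no longer available.

The simplest such model has two epochs with different covariances $\Sigma_A$ and $\Sigma_B$, so that $H=AA^\dagger+BB^\dagger$. Kumar [2] found its joint eigenvalue density in the half-degenerate case $\Sigma_A\propto\mathbb 1$. Akemann, Checinski and Kieburg [1] computed the kernel in that case, which gives the $k$-point functions as $k\times k$ determinants; see [3] for an extension of this structure. For general $\Sigma_A,\Sigma_B$ they obtained a supermatrix integral for the generating function of the resolvents, and heuristic saddle-point equations for the global density. They left the large-$N$ limit of the correlation functions open in both cases.

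The global density is now well understood [4]. Local statistics are known for several special covariance structures:

- For a single epoch, the sine, Airy, Pearcey and Bessel limits were obtained in [5, 6, 7].
- The Tracy–Widom law holds for separable covariances [8], for independent entries with a variance profile [9], for one epoch with a general mean [10], and for samples with concentrated quadratic forms [11].
- Che and Lopatto [12] treat the least singular value of square matrices whose correlations come from a profile and decay exponentially.
- Bulk, edge and cusp universality hold for Hermitian matrices with correlated entries [13]. The flatness assumption made there fails for the Hermitian block matrix built from $W$, as discussed in [10].
- Bulk universality holds for noncomposite polynomials in Wigner matrices, outside finitely many energies [14].

Many of these works allow real or non-Gaussian entries, which we do not. To our knowledge, none of them covers the sum of two Wishart matrices with general non-commuting covariances.

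We have two goals. The first is a finite-$N$ formula for the $k$-point functions themselves, for an arbitrary covariance (Theorem 1). Unlike the route through the generating function in [1], it involves no derivatives, boundary values or contact terms. The second and main goal is to classify the local limits (Theorems 2 and 3), including the transitions between bulk, edges and cusps. We assume no commutativity, no decay of correlations and no convergence of the global density. The number of epochs may grow with $N$, down to one time step per epoch.

Several ingredients are taken from earlier work. Conditioning on all but an independent Gaussian component is the method of Johansson [15]. Ben Arous and Péché [16] adapted it to Wishart matrices, and the conditional kernel is known from [16, 17]. Saddle-point analyses with a general source were carried out for the deformed GUE in [6, 18]. We use a Fock space factorisation in the spirit of Lehner [19], and two estimates of Bandeira, Boedihardjo and van Handel [20]. We add two things. One is a bound that keeps the saddle point at a distance of order one from the spectrum on which we condition, so that no local law is needed. The other is a family of explicit contours that works in the bulk, edge and cusp regimes at once.

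Section 2 defines the ensemble and its deterministic density. Section 3 contains the finite-$N$ formula and Section 4 the large-$N$ limits. We conclude in Section 5. Four lemmas are proved in Appendices A and B.

## 2 Formulation of the Problem

Let $W$ be an $N\times M$ complex Gaussian matrix. Put $\nu=M-N\ge0$ and $\alpha=\nu/N$. Brackets denote expectations. We assume that $\mathring W=W-\langle W\rangle$ satisfies

$$\langle \mathring W_{ij}\mathring W_{kl}\rangle=0,\qquad \langle \mathring W_{ij}\overline{\mathring W_{kl}}\rangle=\frac1N\Sigma_{ij,kl},\tag{2.1}$$

where $\Sigma$ is positive definite of size $NM$. If $P_N$ is the joint density of the eigenvalues of $H=WW^\dagger$, the $k$-point correlation functions are

$$R_k(\lambda_1,\dots,\lambda_k)=\frac{N!}{(N-k)!}\int P_N(\lambda_1,\dots,\lambda_N)\,d\lambda_{k+1}\cdots d\lambda_N .$$

The *epoch model* is the case $W=(A_1,\dots,A_T)$ with independent centred columns, where the $N_j$ columns of $A_j$ have covariance $\Sigma_j/N$. Then $H=\sum_jA_jA_j^\dagger$ and $\Sigma=\bigoplus_j\Sigma_j\otimes\mathbb 1_{N_j}$. Up to the factor $1/N$, the ensemble of [1, 2] is the case $T=2$ with $N_1,N_2\ge N$.

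For the large-$N$ limit we fix $L\ge1$ and assume

$$M\le LN,\qquad L^{-1}\le\Sigma\le L,\qquad\|\langle W\rangle\|\le L .\tag{2.2}$$

Otherwise the data may depend on $N$ in any way. The letters $c,C$ denote positive constants independent of $N$.

To define the deterministic density, set

$$\mathbb W=\begin{pmatrix}0&W\\W^\dagger&0\end{pmatrix},\qquad \mathcal S[F]=\big\langle(\mathbb W-\langle\mathbb W\rangle)F(\mathbb W-\langle\mathbb W\rangle)\big\rangle .$$

For $\operatorname{Im}\omega>0$ the Dyson equation

$$G(\omega)^{-1}=\omega-\langle\mathbb W\rangle-\mathcal S[G(\omega)]\tag{2.3}$$

has a unique solution with negative definite imaginary part [21]. Its upper left $N\times N$ block defines a probability measure $\rho_N$ on $[0,\infty)$ through

$$m(\omega)=\frac1N\operatorname{Tr}G_{11}(\omega)=\int\frac{\omega\,\rho_N(d\lambda)}{\omega^2-\lambda}.\tag{2.4}$$

In the epoch model one has $G_{11}=\omega(\omega^2-\sum_jq_j\Sigma_j)^{-1}$, and (2.3) reduces to

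$$1-\frac{N_j}{Nq_j}-\frac1N\operatorname{Tr}\Big[\Sigma_j\Big(\omega^2-\sum_lq_l\Sigma_l\Big)^{-1}\Big]=0,\qquad j=1,\dots,T.$$

For $T=2$ these are the saddle-point equations of [1].

**Lemma 1.** *Assume (2.2). Then*

$$|m|\le\sqrt L,\qquad \|G\|\le\frac{L}{|\operatorname{Im}m|},\qquad\frac1N\operatorname{Tr}G^\dagger G\le2L\Big(1+\frac{\alpha}{|\omega|^{2}}\Big).\tag{2.5}$$

*The function $m$ extends continuously to the real axis. The measure $\rho_N$ is supported in $[\alpha^2/(4L^2),\,9L^2]$ and has the density $\rho_N(\omega^2)=|\operatorname{Im}m(\omega)|/(\pi\omega)$ for $\omega>0$.*

The proof is in Appendix A. We call a sequence $E_N\in\operatorname{supp}\rho_N$ *regular* if, after enlarging $L$ if necessary,

$$E_N\ge L^{-1}\qquad\text{and}\qquad\liminf_{\epsilon\downarrow0}\|G(\sqrt{E_N}+i\epsilon)\|\le L\quad\text{for all }N.\tag{2.6}$$

The first condition is automatic when $\alpha\ge c$, and hence in the setting of [1]. Given the first, the second is automatic in the bulk, where $\rho_N(E_N)\ge c$, by (2.5). At edges it is the usual boundedness assumption [10, 13], required here at one point only. Some such assumption is needed, because critically tuned spikes produce other kernels [22].

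There are also non-commuting examples in which every point is regular. Take the epoch model with $\alpha\ge c$, $N_j\ge cN$ and $\Sigma_j=S_j\otimes\mathbb 1_{N/d}$, where the $S_j$ are any positive definite matrices of a fixed size $d$. By uniqueness, $G$ commutes with $(\mathbb 1_d\otimes U(N/d))\oplus\bigoplus_jU(N_j)$. Each singular value of $G$ therefore has multiplicity at least $cN$, and the last bound in (2.5) gives $\|G\|\le C$ on the whole support.

## 3 Solution at Finite $N$

In this section we only need $\Sigma>0$. Fix $t>0$ below the smallest eigenvalue of $\Sigma$ and put $n=N/t$. In distribution, $W=Y+V$ with $Y$ and $V$ independent. Here $Y$ has the mean of $W$ and covariance $\Sigma-t$ in the sense of (2.1), and $V$ has independent centred complex Gaussian entries of variance $1/n$.

The eigenvalues $d_1,\dots,d_N$ of $YY^\dagger$ are almost surely distinct and positive. Define

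$$D(z)=\det[z-YY^\dagger],\qquad Z_J=\Big\langle\prod_{j\in J}\frac{D(z_j')}{D(z_j)}\Big\rangle,$$

$$p(z,\lambda)=n\Big(\frac\lambda z\Big)^{\nu/2}e^{-n(z+\lambda)}I_\nu(2n\sqrt{z\lambda}),\qquad \tilde p(z,\lambda)=2n\Big(\frac z\lambda\Big)^{\nu/2}e^{n(z+\lambda)}K_\nu(2n\sqrt{z\lambda}).$$

As functions of $z$, $p$ is entire and $\tilde p$ is analytic off $(-\infty,0]$. Let $\mathcal C$ consist of the rays $-1+e^{\pm i\pi/3}\mathbb R_+$, oriented downwards. Let $\mathcal C'$ consist of the rays $1+e^{\pm2\pi i/3}\mathbb R_+$, oriented upwards.

**Theorem 1.** *For every $\Sigma>0$, every mean, $k\le N$ and $\lambda_1,\dots,\lambda_k>0$,*

$$R_k(\lambda_1,\dots,\lambda_k)=\Big(\prod_{j=1}^k\int_{\mathcal C'}\frac{dz_j'}{2\pi i}\int_{\mathcal C}\frac{dz_j}{2\pi i}\,\frac{p(z_j,\lambda_j)}{z_j'-z_j}\Big)\det\big[\tilde p(z_j',\lambda_l)\big]_{j,l=1}^k\sum_{J\subset\{1,\dots,k\}}(-1)^{k-|J|}Z_J.\tag{3.1}$$

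*The integral converges absolutely. Equivalently, $R_k=\langle\det[\mathcal K_Y(\lambda_j,\lambda_l)]_{j,l=1}^k\rangle$ with*

$$\mathcal K_Y(\lambda,\lambda')=\int_{\mathcal C'}\frac{dz'}{2\pi i}\int_{\mathcal C}\frac{dz}{2\pi i}\,\frac{p(z,\lambda)\tilde p(z',\lambda')}{z'-z}\Big(\frac{D(z')}{D(z)}-1\Big).\tag{3.2}$$

In the epoch model, $Y$ is again an epoch model, with covariances $\Sigma_j-t$. Thus $Z_J$ is the quantity that [1] writes as an integral over $T$ supermatrices of size $(|J|\,|\,|J|)$. Inserting that integral into (3.1) represents $R_k$ by an integral whose dimension depends only on $k$ and $T$.

*Proof.* Given $Y$, the matrix $H$ is a non-central Wishart matrix. Its eigenvalue density is proportional to $\Delta_N(\lambda)\det[p(d_j,\lambda_l)]$, where $\Delta_N$ is the Vandermonde determinant [16, 17]. We derive its kernel in the form we need. Put

$$\mathcal Tq(z)=\int_0^\infty p(z,\lambda)q(\lambda)\,d\lambda,\qquad\tilde{\mathcal T}q(\lambda)=\int_{\mathcal C'}\frac{dz}{2\pi i}\,\tilde p(z,\lambda)q(z).$$

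For $q(z)=e^{\tau z}$ with small $\tau$,

$$\mathcal Tq(z)=\frac{e^{\tau z/(1-\tau/n)}}{(1-\tau/n)^{\nu+1}},\qquad\tilde{\mathcal T}q(\lambda)=\frac{e^{\tau\lambda/(1+\tau/n)}}{(1+\tau/n)^{\nu+1}}.$$

The first formula follows from the power series of $I_\nu$. The second is the Laplace inversion, at $\xi=n+\tau$, of

$$2(z/\lambda)^{\nu/2}K_\nu(2n\sqrt{z\lambda})=n^\nu\int_0^\infty e^{-z\xi-n^2\lambda/\xi}\xi^{-\nu-1}d\xi.$$

Expanding in $\tau$ shows that $\tilde{\mathcal T}$ preserves the degree of polynomials and that $\mathcal T\tilde{\mathcal T}$ is the identity on them.

Let $\ell_j(z)=D(z)/(D'(d_j)(z-d_j))$ be the Lagrange polynomials. Then

$$\int_0^\infty p(d_l,\lambda)\,\tilde{\mathcal T}\ell_j(\lambda)\,d\lambda=\ell_j(d_l)=\delta_{jl}.$$

The conditional process is therefore a bi-orthogonal ensemble [23], with kernel $\sum_jp(d_j,\lambda)\tilde{\mathcal T}\ell_j(\lambda')$. For $z'$ on either side of $\mathcal C$, the residue theorem gives

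$$\sum_jp(d_j,\lambda)\ell_j(z')=\int_{\mathcal C}\frac{dz}{2\pi i}\frac{p(z,\lambda)}{z'-z}\Big(\frac{D(z')}{D(z)}-1\Big).\tag{3.3}$$

So the conditional kernel is (3.2).

On $\mathcal C$ we have $|D(z)|\ge c^N$. Hence $(D(z')/D(z)-1)/(z'-z)$ is bounded by a polynomial in $|z|$, $|z'|$ and $\|Y\|$, while $p$ and $\tilde p$ decay exponentially on their contours. Linearity of the determinant in its rows and Fubini's theorem give (3.1). ∎

For fixed $Y$, equation (3.3) allows us to change the contours. We may take for $\mathcal C$ the positively oriented boundary of any open set that contains all $d_j$ and is either bounded or has the same asymptotic directions. Independently, we may deform $\mathcal C'$ in $\mathbb C\setminus(-\infty,0]$, keeping its ends in a sector $\operatorname{Re}z'\le-c|z'|$. The term $-1$ in (3.2) contributes

$$\int p(z',\lambda)\tilde p(z',\lambda')\frac{dz'}{2\pi i},\tag{3.4}$$

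taken over the part of $\mathcal C'$ inside $\mathcal C$.

## 4 Solution in the Large-$N$ Limit

We say that $H$ has the *local limit* $\mathcal K$ at $E_N$ on the scale $\delta_N\ne0$ if, for every $k$,

$$|\delta_N|^kR_k(E_N+\delta_NX_1,\dots,E_N+\delta_NX_k)\longrightarrow\det[\mathcal K(X_j,X_l)]_{j,l=1}^k$$

locally uniformly in $X_1,\dots,X_k$. The sine kernel is $\sin\pi(X-X')/(\pi(X-X'))$. The Airy and Pearcey kernels have the form

$$\int\frac{du'}{2\pi i}\int\frac{du}{2\pi i}\,\frac{e^{\phi(u')-\phi(u)+Xu-X'u'}}{u'-u}.\tag{4.1}$$

- For the Airy kernel, $\phi=u^3/3$. The variable $u'$ runs from $\infty e^{-i\pi/3}$ to $\infty e^{i\pi/3}$, and $u$ runs on its left from $\infty e^{-2\pi i/3}$ to $\infty e^{2\pi i/3}$.
- For the Pearcey kernel with parameter $\tau\in\mathbb R$, $\phi=-u^4/4+\tau u^2/2$. The variable $u'$ runs up the imaginary axis. The variable $u$ runs on its right from $\infty e^{i\pi/4}$ to $\infty e^{-i\pi/4}$, and on its left from $\infty e^{-3\pi i/4}$ to $\infty e^{3\pi i/4}$.

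The following is our main result.

**Theorem 2.** *Assume (2.2) and let $E_N$ be regular. If $\rho_N(E_N)=0$, there is $\gamma_N>0$ such that one of the following holds as $x\to0$ at fixed $N$:*

$$\text{(edge)}\qquad\rho_N(E_N-s_Nx)=\tfrac1\pi\gamma_N^{3/2}x_+^{1/2}+o(|x|^{1/2}),\qquad s_N\in\{1,-1\},$$

$$\text{(cusp)}\qquad\rho_N(E_N+x)=\tfrac{\sqrt3}{2\pi}\gamma_N^{4/3}|x|^{1/3}+o(|x|^{1/3}).$$

*The local limits at $E_N$ are as follows.*

*(a) If $N^{1/4}\rho_N(E_N)\to\infty$, the limit is the sine kernel, on the scale $1/(N\rho_N(E_N))$.*

*(b) If the $E_N$ are edges with $\gamma_N=o(N^{1/12})$, the limit is the Airy kernel, on the scale $s_N/(\gamma_NN^{2/3})$.*

*(c) If the $E_N$ are cusps, the limit is the Pearcey kernel with $\tau=0$, on the scale $1/(\gamma_NN^{3/4})$.*

*(d) In every case, each subsequence has a further subsequence along which $H$ has a local limit on a suitable scale. This limit is the sine kernel, a translate of the Airy kernel, or a translate of a Pearcey kernel.*

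*(e) If $E_N=\max\operatorname{supp}\rho_N$, then $E_N$ is an edge with $c\le\gamma_N\le C$, and $\gamma_NN^{2/3}(\lambda_{\max}(H)-E_N)$ converges in distribution to the GUE Tracy–Widom law.*

At the origin we have the following counterpart.

**Theorem 3.** *Assume (2.2) and let $\nu$ be fixed. Suppose that $\beta_N=|m(iN^{-1/2})|\ge c$, which always holds if $\langle W\rangle=0$. Then, for positive arguments, $H$ has at $0$ on the scale $(2N\beta_N)^{-2}$ the local limit*

$$\frac14\int_0^1J_\nu(\sqrt{\xi X})\,J_\nu(\sqrt{\xi X'})\,d\xi .$$

Throughout the proofs, $t\le1/(2L)$ is a small constant depending only on $L$. Let $\mu$ be the measure (2.4) associated with $Y$ in place of $W$, and put $g(z)=\int(z-\xi)^{-1}\mu(d\xi)$. We use three lemmas. The first is proved in Appendix A and the other two in Appendix B.

**Lemma 2.** *The measure $\mu$ is supported in $[0,9L^2]$. For $\operatorname{Im}\omega>0$ put*

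$$b=\frac{t\alpha}{2\omega},\qquad u_0=\omega-tm(\omega)-b .$$

*Then $\operatorname{Im}u_0>0$, and*

$$m=(u_0+b)\,g(u_0^2-b^2),\qquad\operatorname{dist}(u_0^2-b^2,\operatorname{supp}\mu)\ge\frac{c\,|u_0+b|}{(1+\alpha|\omega|^{-2})\,\|G(\omega)\|}.\tag{4.2}$$

The identity in (4.2) is the information-plus-noise equation of [24]. The distance bound is what allows us to work without a local law.

**Lemma 3.** *Fix $\delta>0$. Let $\mathcal G$ be the event that every $z$ at distance at least $\delta$ from $\operatorname{supp}\mu\cup\{0\}$ satisfies $D(z)\neq0$ and*

$$\Big|\frac{D'(z)}{D(z)}-Ng(z)\Big|\le\frac{N^{1/5}}{1+|z|}.$$

*Then $\mathbb P(\mathcal G^c)=O(N^{-P})$ for every $P$.*

**Lemma 4.** *For all positive arguments, $0\le\det[\mathcal K_Y(\lambda_j,\lambda_l)]_{j,l=1}^k\le C_k\,(N(1+\|Y\|))^{5k}$.*

By Lemmas 3 and 4 and the Cauchy–Schwarz inequality, $\mathcal G^c$ contributes $O(N^{-P})$ to $R_k$, uniformly in the arguments. It therefore suffices to prove convergence of the rescaled kernel $\mathcal K_Y$, up to conjugation, uniformly in $Y\in\mathcal G$.

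### 4.1 The saddle point and the spectral density

Let $\omega=\sqrt{E_N}$ and write $u_0=a+iv$. Then

$$v=\pi t\omega\rho_N(E_N).\tag{4.3}$$

We choose $t$ so small that $b\le\omega/8$ and $t|m|\le\omega/8$ for all real $\omega\ge L^{-1/2}$. In particular $a-b\ge\omega/2$. By (2.6) and (4.2), the point $u_0$ is at distance at least $c$ from the bounded real set

$$S=\{\pm\sqrt{\xi+b^2}:\ \xi\in\operatorname{supp}\mu\cup\{0\}\}.$$

By continuity, the identity in (4.2) holds at $\omega$ and at all nearby points of the closed upper half-plane.

Our phase function is

$$f(u)=(u-\omega)^2+t\alpha\log(u+b)+t\int\log(u^2-b^2-\xi)\,\mu(d\xi).$$

Factorising $u^2-b^2-\xi$ gives

$$\tfrac12f'(u)=u-\omega+\int\frac{\varpi(d\xi)}{u-\xi},$$

where $\varpi$ is a positive measure on $S$. From (4.2), $t\alpha=2b\omega$ and $u_0+b=\omega-tm$ we obtain

$$\tfrac12f'(u_0)=-tm-b+\frac{b\omega+tu_0m}{u_0+b}=0.$$

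If $v>0$, the imaginary part of this equation says that $\hat\varpi(d\xi)=|u_0-\xi|^{-2}\varpi(d\xi)$ is a probability measure. The same is true for $v=0$ by continuity, because $E_N$ is a limit of points of positive density. Hence

$$f'(u)=\big((u-a)^2+v^2\big)h(u),\qquad h(u)=2\int\frac{\hat\varpi(d\xi)}{u-\xi}.\tag{4.4}$$

Indeed, $(u-a)^2+v^2=|u_0-\xi|^2+(u-\xi)(u+\xi-2a)$. So the two sides of (4.4) differ by a constant, and both vanish at $u_0$.

If $v$ is below a small constant, then $\operatorname{dist}(a,S)\ge c$. In a disc of fixed radius we then have, with real coefficients,

$$h(a+\zeta)=h_0-h_1\zeta+O(|\zeta|^2),\qquad|h_0|\le C,\quad c\le h_1\le C.\tag{4.5}$$

We now prove the edge–cusp alternative, which is the analogue of the classification in [25]. Let $v=0$, and regard $u,\omega,b$ as independent variables of $f$. Direct differentiation gives

$$bf_u+uf_b=2b(u-\omega)+t\alpha,\qquad bf_{uu}+f_b+uf_{ub}=2b.$$

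At our point $f_u=f_{uu}=0$ and $t\alpha=2b\omega$. It follows that $f_b=2b$ and $f_{ub}=0$. Move $\omega$ to $\omega+\vartheta$ with $\operatorname{Im}\vartheta\ge0$, and write $a+\zeta$ for the new value of $u_0$. The equation $f_u=0$ becomes

$$\zeta^2h(a+\zeta)=2\vartheta\,(1+o(1)),\qquad\vartheta\to0.$$

If $h_0\ne0$, then $\zeta^2\sim2\vartheta/h_0$. By (4.3) this is an edge, with

$$s_N=\operatorname{sgn}h_0,\qquad\gamma_N^{-1}=\omega\,t^{2/3}|h_0|^{1/3}.\tag{4.6}$$

If $h_0=0$, then $\zeta^3\sim-2\vartheta/h_1$. By continuity a single branch of the cube root applies in a small half-disc. Since $\operatorname{Im}\zeta\ge0$, this branch is $\zeta\sim e^{i\pi/3}(2\vartheta/h_1)^{1/3}$. This is a cusp, with

$$\gamma_N^{-1}=\omega\,t^{3/4}h_1^{1/4}.\tag{4.7}$$

### 4.2 The integration contours

After passing to a subsequence we are in one of two cases.

- **Case I:** $v\ge c$. We set $h_0=0$ and $s=0$ by convention.
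- **Case II:** $v\to0$. We use (4.5) and set $s=\operatorname{sgn}h_0$.

Write $u=a+\zeta$ with $\zeta=x+iy$. Let $r_0$ be a small constant. Let $\chi$ be a smooth function with values in $[0,1]$ that equals $1$ on $[-r_0/2,r_0/2]$ and vanishes outside $[-r_0,r_0]$. In the upper half-plane define

$$\Gamma:\quad y=\sqrt{v^2+\kappa x^2},\quad x\ge-a,\qquad\kappa=\tfrac13-\tfrac s{12}\operatorname{sgn}(x)\chi(x),$$

$$\Gamma':\quad x=\tilde\kappa\,(y-v),\quad y\ge0,\qquad\tilde\kappa=\tfrac s4\chi(y-v).$$

We complete both curves by reflection in the real axis.

For $u\in\Gamma$ and $u'\in\Gamma'$, let $r$ and $r'$ be their distances to $\{u_0,\bar u_0\}$. The upper half of $\Gamma$ is a Lipschitz graph in the cone $|y-v|\le|x|$. The upper half of $\Gamma'$ is a Lipschitz graph in the cone $|x|\le|y-v|/4$. Therefore

$$|u-u'|\ge c\,(r+r').\tag{4.8}$$

For small $r_0$ we also have $\operatorname{Re}u'-b\ge c$ on $\Gamma'$.

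**Lemma 5.** *Let $\psi(r)=\min(|h_0|r^3+r^4,\,r^2)$. If $r_0$ is small and $N$ is large, then*

$$\operatorname{Re}\big(f(u)-f(u_0)\big)\ge c\,\psi(r)\ \text{ on }\Gamma,\qquad\operatorname{Re}\big(f(u')-f(u_0)\big)\le-c\,\psi(r')\ \text{ on }\Gamma'.$$

*Proof.* By symmetry we take $y\ge0$. Put $Q=\zeta^3/3+v^2\zeta$. Then $df=h\,dQ$ by (4.4), and $\operatorname{Re}Q=x(x^2/3-y^2+v^2)$.

Consider first the parts of the curves where $s\chi=0$. There $\operatorname{Re}Q=0$, so

$$d\operatorname{Re}f=-\operatorname{Im}h\;d\operatorname{Im}Q,\qquad-\operatorname{Im}h=2y\int\frac{\hat\varpi(d\xi)}{|u-\xi|^2}\ge\frac{cy}{1+y^2}.$$

On $\Gamma$ we have $d\operatorname{Im}Q=(8y^2-2v^2)\,dy$ and $y\,dy=x\,dx/3$. So $\operatorname{Re}f$ increases with $|x|$ at a rate of at least $c|x|^3/(1+x^2)$. On $\Gamma'$ we have $d\operatorname{Im}Q=(v^2-y^2)\,dy$. So $\operatorname{Re}f$ decreases with $|y-v|$ at a rate of at least $cy|y^2-v^2|/(1+y^2)$. Integrating these rates proves the lemma in Case I. For $y<v$ one uses $\int_y^v\xi(v^2-\xi^2)\,d\xi\ge(v-y)^4/4$.

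In Case II it remains to treat $|x|\le r_0$ on $\Gamma$ and $|y-v|\le r_0$ on $\Gamma'$. By (4.4) and (4.5),

$$\operatorname{Re}\big(f(u)-f(u_0)\big)=h_0\operatorname{Re}Q-\frac{h_1}4\operatorname{Re}(\zeta^2+v^2)^2+O\big(r^2(r+v)^3\big).$$

On $\Gamma$ we have $\frac14\le\kappa\le\frac5{12}$, and

$$h_0\operatorname{Re}Q=\tfrac1{12}\chi|h_0||x|^3,\qquad-\operatorname{Re}(\zeta^2+v^2)^2=4x^2v^2+(6\kappa-1-\kappa^2)x^4\ge cr^2(r+v)^2.$$

On $\Gamma'$ put $w=y-v$. Since $|w|\le y+v$ and $|\tilde\kappa|\le\frac14$,

$$h_0\operatorname{Re}Q=-h_0\tilde\kappa w^2\big(y+v-\tfrac13\tilde\kappa^2w\big)\le-c\chi|h_0|r'^3,$$

$$\operatorname{Re}(\zeta^2+v^2)^2=w^2\big[(y+v-\tilde\kappa^2w)^2-4\tilde\kappa^2y^2\big]\ge cr'^2(r'+v)^2.$$

For small $r_0$ and $v$, the quartic term absorbs the error. Where $\chi<1$, the distance to $u_0$ is at least $r_0/2$, so the quartic term also dominates a constant multiple of the cubic term in $\psi$. This proves the bounds on the remaining pieces. The rates above extend them to the whole curves. ∎

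### 4.3 The $k$-point correlation functions and their limiting kernels

Write $\lambda=\sigma^2$ and $\lambda'=\sigma'^2$. In (3.2) we substitute $z=u^2-b^2$ and $z'=u'^2-b^2$, with $u\in\Gamma$ and $u'\in\Gamma'$. The two endpoints of $\Gamma$ on the imaginary axis have the same image, on the negative real axis. On $\mathcal G$ the images of the two curves are thus admissible contours in the sense of Section 3.

We use the classical integrals

$$\int_{-\pi}^\pi e^{P_+e^{i\theta}+P_-e^{-i\theta}-i\nu\theta}\frac{d\theta}{2\pi}=\Big(\frac{P_+}{P_-}\Big)^{\nu/2}I_\nu\big(2\sqrt{P_+P_-}\big),$$

$$\int_{\mathbb R}e^{-P_+e^{\theta}-P_-e^{-\theta}+\nu\theta}\,d\theta=2\Big(\frac{P_-}{P_+}\Big)^{\nu/2}K_\nu\big(2\sqrt{P_+P_-}\big),$$

the second for $\operatorname{Re}P_\pm>0$. Take $P_\pm=n\sigma(u\pm b)$ in the first and $P_\pm=n\sigma'(u'\pm b)$ in the second. Since $\nu=2nb\omega$, they give

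$$p(z,\lambda)=\frac{n\sigma^\nu e^{nb^2}}{(u+b)^\nu}e^{-n(u-\sigma)^2}\mathcal I(u),\qquad\tilde p(z',\lambda')=\frac{n(u'+b)^\nu}{\sigma'^\nu e^{nb^2}}e^{n(u'-\sigma')^2}\mathcal J(u'),$$

where

$$\mathcal I(u)=\int_{-\pi}^\pi e^{2n[\sigma u(\cos\theta-1)+ib(\sigma\sin\theta-\omega\theta)]}\frac{d\theta}{2\pi},\qquad\mathcal J(u')=\int_{\mathbb R}e^{-2n[\sigma'u'(\cosh\theta-1)+b(\sigma'\sinh\theta-\omega\theta)]}\,d\theta .$$

Define

$$\Theta(u)=e^{n(u-\omega)^2}(u+b)^\nu D(u^2-b^2),\qquad\mathcal A(u,u')=\frac{4n\omega uu'}{u+u'}\,\mathcal I(u)\mathcal J(u').$$

Up to conjugation by $\sigma^\nu e^{-n(a-\sigma)^2}$, the kernel $\frac\omega n\mathcal K_Y$ equals

$$\begin{aligned}\hat{\mathcal K}={}&\int_{\Gamma'}\frac{du'}{2\pi i}\int_\Gamma\frac{du}{2\pi i}\,\frac{\mathcal A(u,u')}{u'-u}\,\frac{\Theta(u')}{\Theta(u)}\,e^{2n(\sigma-\omega)(u-a)-2n(\sigma'-\omega)(u'-a)}\\&+\int_{\bar u_0}^{u_0}\frac{du}{2\pi i}\,\mathcal A(u,u)\,e^{2n(\sigma-\sigma')(u-a)}.\end{aligned}\tag{4.9}$$

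The last term is (3.4), and its path runs along $\Gamma'$.

**Estimates.** Define $\eta>0$ by $n(|h_0|\eta^3+\eta^4)=1$. For large $N$,

$$cn^{-1/3}\le\eta\le n^{-1/4},\qquad n\psi(r)\ge(r/\eta)^2-1.$$

We first bound the amplitude. Clearly $|\mathcal I(u)|\le C(1+n\operatorname{Re}u)^{-1/2}$. From $|\sinh\theta-\theta|\le\cosh\theta-1$ and $\operatorname{Re}u'-b\ge c$ we get

$$|\mathcal J(u')|\le\int_{\mathbb R} e^{-cn\theta^2+Cn|\sigma'-\omega||\theta|}\,d\theta\le Cn^{-1/2}e^{Cn(\sigma'-\omega)^2}.$$

If $\operatorname{Re}u\le a/2$, then $r\ge a/2$ and $\sqrt n\le e^{Cr/\eta}$. Hence, everywhere on the contours,

$$|\mathcal A|\le C\exp\big(C(r+r')/\eta+Cn(\sigma'-\omega)^2\big).\tag{4.10}$$

Suppose that $\sigma-\omega$ and $\sigma'-\omega$ are $o(n^{-1/2})$. Rescaling $\theta$ by $n^{-1/2}$ and using dominated convergence gives $2\pi\mathcal I\sim\sqrt{\pi/(n\omega u)}$ and $\mathcal J\sim\sqrt{\pi/(n\omega u')}$. Thus

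$$\mathcal A(u,u')=\frac{2\sqrt{uu'}}{u+u'}+o(1),\tag{4.11}$$

uniformly for bounded $u,u'$ with real parts at least $b+c$.

Next we bound the ratio of the $\Theta$. On $\mathcal G$, with $\delta$ small enough,

$$\frac{\Theta'(u)}{\Theta(u)}=nf'(u)+O(N^{1/5})\qquad\text{when }\operatorname{dist}(u,S)\ge c.\tag{4.12}$$

In Case II, every point of the contours is either close to $u_0$ or at a fixed distance from the real axis, so (4.12) applies to it. In Case I the same holds except on the piece $|y|\le y_0$ of $\Gamma'$, where $y_0$ is a small constant. Since $N^{1/5}\le1/\eta$ and $|\Theta(\bar u)|=|\Theta(u)|$, Lemma 5 gives

$$\Big|\frac{\Theta(u')}{\Theta(u)}\Big|\le Ce^{-c(r^2+r'^2)/\eta^2}.\tag{4.13}$$

This bound extends to the excluded piece. The polynomial factor of $\Theta$ has only real zeros, so there

$$|\Theta(a+iy)|\le e^{ny_0^2}|\Theta(a+iy_0)|\le e^{-cn}|\Theta(u_0)|,$$

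provided $y_0$ is small compared with the lower bound on $v$. We fix $y_0$ first and $\delta$ afterwards.

Now take $\ell\ge c\eta$ and put

$$\delta_N=\frac{\omega}{n\ell},\qquad\lambda=E_N+\delta_NX,\qquad\lambda'=E_N+\delta_NX',$$

with $X,X'$ bounded. Then $2n\ell(\sigma-\omega)=X+o(1)$ and $\sigma-\omega=O(n^{-2/3})$, and likewise for $\sigma'$. The rescaled kernel is $\hat{\mathcal K}/\ell$. By (4.8), (4.10) and (4.13), the integrand of the double integral in (4.9) is bounded by

$$\frac{C}{r+r'}\,e^{-c(r^2+r'^2)/\eta^2}.\tag{4.14}$$

In particular, the double integral is $O(\eta)$.

Pass to a subsequence on which $s$ is constant and $v/\eta$ and $n^{1/4}h_0$ converge, possibly to infinity.

**The sine kernel.** Suppose $v/\eta\to\infty$, which includes Case I. Choose $\ell=v/\pi$, so that $\delta_N=1/(N\rho_N(E_N))$ by (4.3). The double integral contributes $O(\eta/v)\to0$. By (4.11), the single integral contributes

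$$\int_{-i\pi}^{i\pi}\frac{du}{2\pi i}\,e^{(X-X')u}+o(1)=\frac{\sin\pi(X-X')}{\pi(X-X')}+o(1).$$

The hypothesis of (a) implies $v/\eta\to\infty$, so (a) follows.

**The Airy and Pearcey kernels.** Suppose that $v/\eta$ stays bounded. Choose $\ell=(n|h_0|)^{-1/3}$ if $n^{1/4}|h_0|\to\infty$, and $\ell=(nh_1)^{-1/4}$ otherwise. In both cases $\ell\asymp\eta$. Along a further subsequence,

$$v/\ell\to\hat v,\qquad nh_0\ell^3\to c_0,\qquad nh_1\ell^4\to c_1.$$

Replace $u,u'$ by $a+\ell u$, $a+\ell u'$. Since $n\ell^5\to0$ and $N^{1/5}\ell\to0$, equations (4.4), (4.5) and (4.12) show that the ratio of the $\Theta$ tends to $e^{\phi(u')-\phi(u)}$, where

$$\phi'(u)=(u^2+\hat v^2)(c_0-c_1u).$$

Also $\mathcal A\to1$. The rescaled contours converge, with their parametrisations, to the curves defined by $v=\hat v$ and $\chi\equiv1$. By (4.14) and dominated convergence, $\hat{\mathcal K}/\ell$ tends to the integral (4.1) over these curves, plus $\int_{-i\hat v}^{i\hat v}e^{(X-X')u}\frac{du}{2\pi i}$.

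Now reconnect the $u$-contour into two curves, one on the left and one on the right of the $u'$-contour. The residue at $u=u'$ cancels the single integral. The limit is therefore (4.1) with disjoint contours.

If $n^{1/4}h_0\to+\infty$, then $\phi=u^3/3+\hat v^2u$. The right curve has asymptotic angles $\pm\arctan\frac12$, which lie in $(-\pi/6,\pi/6)$. It can be pushed to $+\infty$ and contributes nothing. The left curve has angles $\pm(\pi-\arctan\sqrt{5/12})$, and the $u'$-contour has angles $\pm\arctan4$. These lie in the same decay sectors as the Airy contours. The limit is the Airy kernel at $(X-\hat v^2,X'-\hat v^2)$. If $n^{1/4}h_0\to-\infty$, the substitution $(u,u')\to(-u,-u')$ gives the same result on the scale $-\delta_N$.

If $n^{1/4}h_0$ stays bounded, then $c_1=1$ and

$$\phi'(u+c_0/3)=-u^3+\tau u+X_0,\qquad\tau=\frac{c_0^2}3-\hat v^2,\qquad X_0=\frac{2c_0^3}{27}+\frac{2c_0\hat v^2}3.$$

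All asymptotic angles differ by less than $\pi/8$ from those of the Pearcey contours. Up to conjugation, the limit is the Pearcey kernel with parameter $\tau$ at $(X-X_0,X'-X_0)$. This proves (d).

Under the hypothesis of (b) we have $v=0$, and (4.6) gives $n^{1/4}|h_0|\to\infty$ and $\omega/(n\ell)=1/(\gamma_NN^{2/3})$. Under the hypothesis of (c) we have $v=h_0=0$, and (4.7) gives $\omega/(n\ell)=1/(\gamma_NN^{3/4})$. The limits do not depend on the subsequence, so (b) and (c) follow.

### 4.4 The largest eigenvalue

Let $E_N=\max\operatorname{supp}\rho_N$, so that $v=0$. The matrix $G$ is finite at all real points larger than $\omega$, by its resolvent representation in Appendix A. At these points $u_0^2-b^2$ is real and continuous, tends to $+\infty$, and avoids $\operatorname{supp}\mu$ by (4.2). Hence $a\ge\max S+c$. This gives $c\le h_0\le C$, so $E_N$ is an edge with $s_N=1$ and $c\le\gamma_N\le C$. Part (b) applies, and it remains to bound the tail.

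Let $\sigma=\sigma'=\omega+\vartheta$ with $n^{-2/3}\le\vartheta\le N^{-1/5}$. On $\mathcal G$ all $d_j$ are smaller than $a^2-b^2$, so we may discard the part $x>0$ of $\Gamma$. We also shift $\Gamma'$ to the right by $\Delta=\varepsilon\sqrt\vartheta$, where $\varepsilon$ is a small constant. The contours are then disjoint, and the single integral in (4.9) is absent.

For $\operatorname{Re}u\ge a$, the estimate (4.12) holds and $|f'(u)|\le C\min(|u-a|^2,|u-a|)$. By Young's inequality and Lemma 5,

$$\operatorname{Re}\big(f(u'+\Delta)-f(a)\big)\le-c\,\psi(r')+C\Delta^3\qquad\text{for }u'\in\Gamma'.$$

The exponential factor in (4.9) is at most $e^{-2n\vartheta\Delta}$ in modulus, and (4.8) and (4.10) remain valid. For small $\varepsilon$ and large $N$ we conclude that

$$|\hat{\mathcal K}|\le C\eta\exp\big(-2n\vartheta\Delta+Cn\Delta^3+Cn\vartheta^2+CN^{1/5}\Delta\big)\le Cn^{-1/3}e^{-\varepsilon n\vartheta^{3/2}}.$$

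So on $\mathcal G$ the expected number of singular values of $W$ in $[\omega+X_*n^{-2/3},\,\omega+N^{-1/5}]$ is at most $C\int_{X_*}^\infty e^{-\varepsilon\xi^{3/2}}d\xi$, for $X_*\ge1$. By (B.1) applied to $\mathbb W$, there are none above $\omega+N^{-1/5}$ with probability tending to one.

By (b), the factorial moments of the number of rescaled eigenvalues in a bounded interval converge to those of the Airy process. These moments grow at most geometrically, so the gap probabilities converge too. Letting the right end of the interval tend to infinity and using the tail bound proves (e). This completes the proof of Theorem 2. ∎

### 4.5 The hard edge

We prove Theorem 3. The lower bound on $\beta_N$ in the centred case is shown in Appendix A.

At $\omega=iN^{-1/2}$ we have $m=-i\beta_N$, so

$$u_0\pm b=it\beta_N+O(N^{-1/2}).$$

By (4.2), $-g(-t^2\beta_N^2)=1/t+O(N^{-1/2})$. On $\mathcal G$ the $d_j$ are bounded. The equation $\sum_j(\xi_0+d_j)^{-1}=n$ therefore has a solution

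$$\xi_0=t^2\beta_N^2+O(N^{-1/2}).$$

Take for $\mathcal C$ the rays $-\xi_0+e^{\pm i\pi/3}\mathbb R_+$, and collapse $\mathcal C'$ onto the negative axis, $z'=-\xi$. The jump of $K_\nu$ across the cut turns $\tilde p\,dz'/(2\pi i)$ into

$$n(\xi/\lambda')^{\nu/2}e^{n(\lambda'-\xi)}J_\nu(2n\sqrt{\xi\lambda'})\,d\xi,\qquad\xi>0.$$

Up to conjugation, $n^{-2}\mathcal K_Y$ becomes

$$\begin{aligned}&\int_0^{\xi_0}J_\nu(2n\sqrt{\xi\lambda})J_\nu(2n\sqrt{\xi\lambda'})\,d\xi\\&\quad-\int_0^\infty d\xi\int_{\mathcal C}\frac{dz}{2\pi i}\Big(\frac\xi z\Big)^{\nu/2}\frac{I_\nu(2n\sqrt{z\lambda})J_\nu(2n\sqrt{\xi\lambda'})}{z+\xi}\,\frac{e^{-n\xi}D(-\xi)}{e^{nz}D(z)}.\end{aligned}$$

On the scale $(2N\beta_N)^{-2}=(1+o(1))/(4n^2\xi_0)$, the first term gives the Bessel kernel of Theorem 3.

For the second term, the definition of $\xi_0$ implies

$$\frac{e^{nz}D(z)}{e^{-n\xi_0}D(-\xi_0)}=\prod_j(1-\zeta_j)e^{\zeta_j},\qquad\zeta_j=\frac{z+\xi_0}{d_j+\xi_0}.$$

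For $\zeta=\varrho e^{\pm i\pi/3}$,

$$\frac d{d\varrho}\log|(1-\zeta)e^\zeta|=\frac{\varrho(1+\varrho)}{2(1-\varrho+\varrho^2)}\ge\frac12\min(\varrho,1).$$

For real $\zeta<1$ we have $\log((1-\zeta)e^\zeta)\le-c\min(\zeta^2,|\zeta|)$. Put $r=|z+\xi_0|$ and $r'=|\xi-\xi_0|$. Since $n^2\lambda$ and $n^2\lambda'$ are bounded, the integrand is at most

$$\frac C{r+r'}\exp\big(C(r+r')-cN\min(r^2,r)-cN\min(r'^2,r')\big).$$

The second term is thus $O(N^{-1/2})$, which proves Theorem 3. ∎

## 5 Discussion and Outlook

In [1], a $k\times k$ determinantal formula was obtained for two epochs, one of which has a scalar covariance. We have shown that this structure returns in the local large-$N$ limit for every covariance satisfying (2.2). At regular points the only limits are the sine, Airy and Pearcey kernels. In the bulk, at edges and at cusps, the covariance enters only through the position and the scale, both of which are read off from $\rho_N$. For two epochs, $\rho_N$ is the density predicted by the saddle-point equations of [1]. At finite $N$ we obtain an average of determinants rather than a single determinant.

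Three restrictions remain. First, the method needs a complex Gaussian component of order one, so it does not cover real or quaternion entries or singular $\Sigma$. Second, we have not classified the limits at points where $\|G\|$ diverges, which include the spiked transitions of [22]. Third, for $M-N=o(N)$ we treat energies $E_N\to0$ only at the hard edge with fixed $\nu$. This last regime does not occur in the ensemble of [1].

## Appendix A: Properties of the Dyson Equation

Write $\mathbb W=\langle\mathbb W\rangle+\sum_ig_iC_i$, with independent real standard Gaussians $g_i$ and Hermitian matrices $C_i$. Let $l_i$ be the creation operators on the full Fock space, so that $l_i^*l_j=\delta_{ij}$. Let $\varphi$ be the vacuum state. It is a faithful trace on the $C^*$-algebra generated by the $l_i+l_i^*$. Put

$$\mathbb L=\sum_iC_i\otimes l_i,\qquad\mathbb W_{\rm free}=\langle\mathbb W\rangle+\mathbb L+\mathbb L^*=\begin{pmatrix}0&\mathsf w\\\mathsf w^*&0\end{pmatrix}.$$

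Then $\mathbb L^*F\mathbb L=\mathcal S[F]$ for every matrix $F$, and $G(\omega)=(\mathrm{id}\otimes\varphi)(\omega-\mathbb W_{\rm free})^{-1}$, see [19, 21]. Thus $\rho_N$ is the spectral distribution of $\mathsf w\mathsf w^*$, and its support is the spectrum of $\mathsf w\mathsf w^*$. The trace property gives

$$\tilde m:=\frac1N\operatorname{Tr}G_{22}=m+\frac\alpha\omega.$$

The same construction for $Y$ gives $\mathcal S_Y$, $\mathbb L_Y$, $\mathbb Y_{\rm free}$ and $\mathsf y$.

The map $\mathcal S$ is linear in $\Sigma$ and preserves positivity when $\Sigma\ge0$. For $\Sigma=\mathbb 1$ it equals

$$\mathcal S_0[F]=\frac1N\operatorname{diag}\big(\operatorname{Tr}F_{22}\,\mathbb 1_N,\ \operatorname{Tr}F_{11}\,\mathbb 1_M\big).$$

On positive matrices, (2.2) therefore implies

$$L^{-1}\mathcal S_0\le\mathcal S\le L\mathcal S_0,\qquad\mathcal S_Y=\mathcal S-t\mathcal S_0\le(1-t/L)\mathcal S.\tag{A.1}$$

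In particular $\|\mathbb L\|^2=\|\mathcal S[\mathbb 1]\|\le L^2$. So $\|\mathbb W_{\rm free}\|\le3L$, and likewise $\|\mathbb Y_{\rm free}\|\le3L$. This gives the upper bounds on the two supports.

*Proof of Lemma 1.* Let $\epsilon=\operatorname{Im}\omega$, $\beta=|\operatorname{Im}m|$, $B=-\operatorname{Im}G$ and $\Pi=\operatorname{Im}(G^{-1})=\epsilon+\mathcal S[B]$. Then $B=G^\dagger\Pi G=G\Pi G^\dagger$. By (A.1),

$$L^{-1}(\epsilon+\beta)\le\Pi\le L\Lambda(\epsilon+\beta),\qquad\Lambda=1+\frac{\alpha\epsilon}{|\omega|^2(\epsilon+\beta)}\le1+\frac\alpha{|\omega|^2}.\tag{A.2}$$

Hence $\|G\|\le\|\Pi^{-1}\|\le L/\beta$ and $G^\dagger G\le LB/(\epsilon+\beta)$. Taking the trace of the upper left block gives $|m|^2\le L$. Taking the full trace gives $N^{-1}\operatorname{Tr}G^\dagger G\le2L\Lambda$. This proves (2.5).

The graph of $G$ is defined by polynomial equations and inequalities. So the holomorphic function $m$ is semialgebraic, and hence algebraic. A bounded algebraic function on the upper half-plane extends continuously to the real axis. Stieltjes inversion then gives the density.

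Finally, the Cauchy–Schwarz inequality gives $\alpha/|\omega|=|\tilde m-m|\le2L\sqrt\Lambda$. At a point of positive density, $\Lambda\to1$ as $\epsilon\to0$. This proves the lower bound on the support. ∎

Suppose now that $\langle W\rangle=0$ and $\omega=i\epsilon$. Then $-G^\dagger$ also solves (2.3), so $G=-G^\dagger$ and $B=\Pi^{-1}$. By (A.2),

$$\beta\ge\frac1{L(\epsilon+\beta+\alpha/\epsilon)}.$$

For $\epsilon=N^{-1/2}$ and fixed $\nu$ this gives $\beta_N\ge c$, as stated in Theorem 3.

*Proof of Lemma 2.* Put

$$\Omega=\omega-t\mathcal S_0[G]=\operatorname{diag}\big((u_0-b)\mathbb 1_N,\ (u_0+b)\mathbb 1_M\big).$$

It has positive imaginary part, so $\operatorname{Im}u_0>0$. By (2.3), $\Omega-\langle\mathbb W\rangle=G^{-1}+\mathcal S_Y[G]$. Therefore

$$\Omega-\mathbb Y_{\rm free}=(1-\mathbb L_Y^*G)\,G^{-1}\,(1-G\mathbb L_Y).$$

Let $\Phi[F]=\mathcal S_Y[G^\dagger FG]$. By (A.1), $\Phi[\Pi]=\mathcal S_Y[B]\le(1-t/L)\Pi$. Together with (A.2), this yields

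$$\|(G\mathbb L_Y)^j\|^2=\|\Phi^j[\mathbb 1]\|\le L^2\Lambda\,(1-t/L)^j.$$

The same bound holds with $G^\dagger$ in place of $G$. Hence the series

$$(\Omega-\mathbb Y_{\rm free})^{-1}=\sum_{j,l\ge0}(G\mathbb L_Y)^j\,G\,(\mathbb L_Y^*G)^l$$

converges, and its norm is at most $C\Lambda\|G\|$. Its vacuum expectation is $G$, because only $j=l=0$ contributes.

By the Schur complement formula, the upper left block of this inverse is $(u_0+b)(u_0^2-b^2-\mathsf y\mathsf y^*)^{-1}$. Taking its normalised trace gives the identity in (4.2). Taking its norm gives the distance bound. ∎

## Appendix B: Two Probabilistic Estimates

We use two results from [20, Section 2]. Let $\mathbb X$ be a Hermitian matrix of size $d$ with jointly Gaussian entries. Let $\mathsf s^2=\|\langle(\mathbb X-\langle\mathbb X\rangle)^2\rangle\|$, and let $\mathsf v^2$ be the norm of the covariance matrix of its entries. For $\xi\ge0$, with probability at least $1-e^{-\xi^2}$,

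$$\operatorname{spec}\mathbb X\subset\operatorname{spec}\mathbb X_{\rm free}+C\big(\sqrt{\mathsf{sv}}\,(\log d)^{3/4}+\mathsf v\xi\big)[-1,1],\tag{B.1}$$

where $C$ is universal. Moreover,

$$\big\|\langle(\omega-\mathbb X)^{-1}\rangle-(\mathrm{id}\otimes\varphi)(\omega-\mathbb X_{\rm free})^{-1}\big\|\le\frac{\mathsf s^2\mathsf v^2}{|\operatorname{Im}\omega|^5}.\tag{B.2}$$

For $\mathbb W$, and for the corresponding block matrix $\mathbb Y$ of $Y$, we have $\mathsf s\le C$ and $\mathsf v^2\le C/N$. With $\xi=N^{1/4}$, the error in (B.1) is less than $N^{-1/5}$ for large $N$.

*Proof of Lemma 3.* Let $\mathcal G_0$ be the event (B.1) for $\mathbb Y$ with this $\xi$. Put

$$F(\omega)=\operatorname{Tr}(\omega-\mathbb Y)^{-1}-(\operatorname{Tr}\otimes\varphi)(\omega-\mathbb Y_{\rm free})^{-1}=2\omega\Big(\frac{D'(\omega^2)}{D(\omega^2)}-Ng(\omega^2)\Big).$$

By (B.2), $|\langle F\rangle|\le C|\operatorname{Im}\omega|^{-5}$. As a function of the underlying standard Gaussians, $F$ has Lipschitz constant at most

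$$\mathsf v\sqrt{N+M}\,|\operatorname{Im}\omega|^{-2}\le C|\operatorname{Im}\omega|^{-2}.$$

Gaussian concentration gives $\|F(\omega)\|_{L^P}\le C_P|\operatorname{Im}\omega|^{-5}$ for bounded $\omega$.

Fix $\varrho>0$, and let $\omega_0$ be real and at distance at least $2\varrho$ from $\operatorname{spec}\mathbb Y_{\rm free}$. The $L^P$-valued function

$$\big((\omega-\omega_0)^2-\varrho^2\big)^5F(\omega)\mathbf 1_{\mathcal G_0}$$

is analytic on the disc $|\omega-\omega_0|\le\varrho$. On the boundary circle, $|(\omega-\omega_0)^2-\varrho^2|=2\varrho|\operatorname{Im}\omega|$. The maximum principle therefore bounds $\|F\mathbf 1_{\mathcal G_0}\|_{L^P}$ by a constant on the disc of half the radius.

It follows that $\|F\mathbf 1_{\mathcal G_0}\|_{L^P}\le C_P$ on every bounded set at a fixed distance from $\operatorname{spec}\mathbb Y_{\rm free}$. By the mean value inequality, the same bound holds for the supremum of $|F|$ over such a set. By Markov's inequality, this supremum is at most $N^{1/6}$ with probability $1-O(N^{-P/6})$.

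On $\mathcal G_0$ the function $\omega F(\omega)$ is analytic for $|\omega|\ge4L$, including at infinity. The maximum principle then gives $|F|\le CN^{1/6}/|\omega|$ there. Setting $z=\omega^2$ proves the lemma, since $P$ is arbitrary. ∎

*Proof of Lemma 4.* By the singular value decomposition, the conditional eigenvalue density is proportional to

$$\Delta_N(\lambda)^2\prod_j\lambda_j^\nu\int_{U(N)\times U(M)}\exp\Big(-n\big\|U(\operatorname{diag}\sqrt\lambda,\,0)U'-Y\big\|_{\rm HS}^2\Big)\,dU\,dU'.$$

Let one eigenvalue vary in an interval of length $\varepsilon=(n(1+\|Y\|))^{-2}$. The exponent changes by at most $n(\varepsilon+2\|Y\|\sqrt\varepsilon)\le3$. The prefactor is a non-negative polynomial of degree at most $2M$ in that eigenvalue. By Markov's inequality for derivatives of polynomials, its maximum on the interval is at most $CM^2/\varepsilon$ times its integral.

The density is therefore at most $CM^2/\varepsilon$ times its integral over any one variable. Apply this to $\lambda_1,\dots,\lambda_k$ in turn and integrate over the other variables. The conditional $k$-point function is then at most $(CNM^2/\varepsilon)^k$, which is the claim. ∎
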